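\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\seq}{\vdash}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\DNF}{\mathit{DNF}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the $\Pi_2$-cut-introduction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leitsch and Lettmann developed a method for introducing a $\Pi_2$-cut into a cut-free proof whose Herbrand instances are described by a grammar. We give short proofs of their main theorem, that every solution candidate yields a proof with such a cut, and of the two results that complete it: $\Gcal^*$-unification finds a cut formula whenever a balanced solution exists, and the compression can be exponential. The first two proofs rest on one description of the leaves of a propositional derivation and cover blocks of quantifiers without change. The third counts term models. We also correct a boundary case in the definition of solution candidates and an exponent in the lower bound.
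\end{abstract}

\begin{keyword}
Proof Theory \sep Sequent Calculus \sep Cut-Introduction \sep Herbrand Sequent
\end{keyword}

\end{frontmatter}

\section{Introduction}

A lemma allows an argument to be carried out once and used many times. Gentzen's cut-elimination~\cite{Gentzen} undoes this sharing, and the proofs found by analytic theorem provers lack it from the start. Cut-introduction tries to recover it: one describes the terms of a cut-free proof by a small grammar and looks for a lemma that accounts for this grammar.

\smallskip

For $\Pi_1$-cuts this was carried out by Hetzl, Leitsch, Reis and Weller~\cite{HLRW}. Afshari, Hetzl and Leigh~\cite{AHL} described the elimination of $\Pi_2$-cuts by grammars, and on this basis Leitsch and Lettmann~\cite{LL} gave a method for introducing one $\Pi_2$-cut. The method is also the subject of Lettmann's dissertation~\cite{Lettmann}, and a tableau calculus with a similar power of compression appears in~\cite{LP}. We know of no later simplification of the proofs in~\cite{LL}. The result of that paper has three parts (numbers refer to its arXiv text):
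\begin{enumerate}
\item Every \emph{solution candidate} yields a proof with one $\Pi_2$-cut. This is the main theorem (Theorem~8, and Theorem~10 for blocks of quantifiers).
\item If a \emph{balanced} solution exists, then a solution can be built from the literals computed by $\Gcal^*$-\emph{unification} (Theorems~9 and~11).
\item The method can compress proofs exponentially (Section~9).
\end{enumerate}

In this paper we reprove all three parts, taking only definitions and the example from~\cite{LL}. For the first we write down the leaves of the two premises of the cut. The conditions on a candidate list the ways in which these leaves can close, so one observation replaces the separate soundness and completeness arguments. The second part is proved in~\cite{LL} through an auxiliary naive starting set and two deletion procedures, which are iterated and justified anew on each side of the cut. We obtain the new solution by a single intersection. For the third part, \cite{LL} determines the shape of a minimal cut-free proof. We need no information on minimal proofs: we exhibit $n^{n-1}$ models, no two of which can be served by the same instance.

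\smallskip

The passage from a solution to a proof is the usual one from~\cite{HLRW,LL}. The choice argument for Lemma~\ref{lem:bal}(i) is close to the discussion of allowed clauses in~\cite[Section~6]{LL}. The intersection is modelled on the classical way of obtaining an interpolant by dropping literals from a disjunctive normal form (see~\cite{KWW}). Bounding cut-free proofs through the size of Herbrand sequents goes back to Statman~\cite{Statman}.

Two details of the second and third parts are incorrect as printed. The definition of candidates rejects some balanced solutions when the grammar has ground witness terms (Example~\ref{ex:ground}), and the lower bound $n^n$ should read $n^{n-1}$ (Remark~\ref{rem:sharp}). We prove the corrected statements. The main theorem needs no correction, and we prove it in a stronger form.

\smallskip

Sections~\ref{sec:notation}--\ref{sec:grammars} contain the notation, the running example and the basic facts on sequents and grammars. The three parts are then proved in Sections~\ref{sec:cutintro}, \ref{sec:unify} and~\ref{sec:compression}.

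\section{Preliminaries and Notation}\label{sec:notation}

We write $\N_n$ for $\{1,\ldots,n\}$, $\overline L$ for the complement of a literal $L$, and $fgs$ for $f(g(s))$. A \emph{clause} is a finite set of literals, read as a conjunction. For a finite set $\Ccal$ of clauses, $\DNF(\Ccal)=\bigvee_{C\in\Ccal}\bigwedge_{L\in C}L$. The concatenation of sequents $H,H'$ is $H\circ H'$.

The symbols $x,y,\alpha,\beta_1,\ldots,\beta_m$ denote disjoint tuples of distinct variables, of lengths $|\alpha|=|x|$ and $|\beta_j|=|y|$. Accordingly $r_j$ and $t_i$ denote tuples of terms, of lengths $|x|$ and $|y|$. On a first reading all lengths may be taken to be~$1$. For a set $U$ of tuples, $\sharp U$ is the number of distinct non-empty initial segments of its members. This many quantifier inferences suffice to instantiate a block of quantifiers with all of $U$. Free variables of an end-sequent are treated as constants.

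\section{A Motivating Example}\label{sec:example}

The following sequents are those of~\cite{LL}. For $n\ge2$ let
\[
Z_n(v_1,\ldots,v_n):=P(v_1,fv_2)\land P(fv_2,fv_3)\land\ldots\land P(fv_{n-1},fv_n),
\]
and let $S_n$ be
\begin{multline*}
\forall u.\bigvee_{k=1}^nP(u,f_ku),\quad \forall u,v.\bigl(P(u,v)\to P(u,fv)\bigr),\\
\forall v_1,\ldots,v_n.\bigl(Z_n\to P(v_1,gv_n)\bigr)\ \seq\ \exists u,v.P(u,gv).
\end{multline*}
The method is applied to the equivalent sequent $S_n'\colon\forall\vec u.F_n\seq\exists\vec v.G_n$, where
\begin{align*}
F_n&:=\Bigl(\bigvee_{k=1}^nP(u_1,f_ku_1)\Bigr)\land\bigl(P(u_2,u_3)\to P(u_2,fu_3)\bigr),\\
G_n&:=\bigl(Z_n\land\neg P(v_1,gv_n)\bigr)\lor P(v_{n+1},gv_{n+2}).
\end{align*}
A proof has to build a $P$-chain of $n-1$ steps. Without cuts it must distinguish $n$ cases at every step. With the lemma $\forall x\exists y.P(x,fy)$ it distinguishes them only once.

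\section{Proof-Theoretic Infrastructure}\label{sec:infra}

We use \textbf{G3c}~\cite{TS} with the context-sharing cut rule. Axioms are atomic, and the \emph{weak} quantifier rules $\forall{:}$l and $\exists{:}$r keep their principal formula in the premise.

Given a quantifier-free sequent, apply the propositional rules backwards until only atoms remain. Write each top sequent $P_1,\ldots,P_k\seq Q_1,\ldots,Q_l$ as the set $\{P_1,\ldots,P_k,\neg Q_1,\ldots,\neg Q_l\}$. These sets are the \emph{leaves} of the sequent.\footnote{Empty conjunctions and disjunctions are decomposed by the nullary cases of the rules. As usual for \textbf{G3c}, the sides of a sequent are multisets. Reading them as sets can only remove leaves that include other leaves, which affects none of the results.} A leaf is \emph{closed} if it contains a complementary pair, and \emph{open} otherwise. We need three standard facts.
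\begin{itemize}
\item[(F1)] A quantifier-free sequent is a tautology iff all its leaves are closed. It then has a propositional proof, also in the presence of side formulas.
\item[(F2)] The leaves of $H\circ H'$ are the unions of a leaf of $H$ and a leaf of $H'$, whatever the order of the inferences.
\item[(F3)] Consider a cut-free proof of a sequent of universal formulas on the left and existential formulas on the right. The quantifier-free auxiliary formulas of its quantifier inferences form a tautological sequent, its \emph{Herbrand sequent}.
\end{itemize}
Fact (F1) holds because a valuation falsifies the conclusion of a propositional rule iff it falsifies a premise. Fact (F2) holds because each formula is decomposed independently of its context. For (F3), a valuation falsifying the Herbrand sequent would falsify the quantifier-free part of every sequent along some branch, including the axiom at its top.

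\section{Grammars}\label{sec:grammars}

Fix an end-sequent $S\colon\forall\vec u.F\seq\exists\vec v.G$ with $F,G$ quantifier-free.

\begin{definition}[Schematic $\Pi_2$-grammar]
A \emph{schematic $\Pi_2$-grammar} $\Gcal$ is given by finite sets $U_1,U_2$ of term tuples for $\vec u,\vec v$ and by $t_1,\ldots,t_p,r_1,\ldots,r_m$. The variables of $U_1$ and of the $t_i$ lie in $\alpha$, those of $U_2$ in $\beta_1,\ldots,\beta_m$, and those of $r_j$ in $\beta_1,\ldots,\beta_{j-1}$. Its \emph{language} consists of the ground tuples derivable from $U_1$ and $U_2$ by the productions $\alpha\to r_j$ and $\beta_j\to t_i[\alpha\backslash r_j]$, where a derivation uses at most one production for each of $\alpha,\beta_1,\ldots,\beta_m$.
\end{definition}

Put $\Gamma=F[\vec u\backslash U_1]$ and $\Delta=G[\vec v\backslash U_2]$. The sequent $R\colon\Gamma\seq\Delta$ is the \emph{reduced representation}. We abbreviate
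\[
\sigma_i=[x\backslash\alpha,\,y\backslash t_i]\quad(i\in\N_p),\qquad
\rho_j=[x\backslash r_j,\,y\backslash\beta_j]\quad(j\in\N_m).
\]

\begin{definition}[Solution]
A quantifier-free formula $E$ with variables in $x,y$ is a \emph{solution} (of the schematic extended Herbrand sequent of $S$ and $\Gcal$) if $\Gamma,\ \bigvee_iE\sigma_i\to\bigwedge_jE\rho_j\seq\Delta$ is a tautology. Equivalently, both
\begin{equation}\label{eq:prem}
E\rho_1,\ldots,E\rho_m,\Gamma\seq\Delta
\qquad\text{and}\qquad
\Gamma\seq\Delta,E\sigma_1,\ldots,E\sigma_p
\end{equation}
are tautologies.
\end{definition}

In~\cite{LL} the language of $\Gcal$ is assumed to cover a Herbrand sequent of $S$. Then $S$ is provable, and by weakening it has a proof with an idle cut on any formula at all. What matters is that the new proof follows the grammar. We therefore call a proof of $S$ a \emph{$\Gcal$-proof for $E$} if it has exactly one cut, the cut formula is $\forall x\exists y.E$, and it instantiates $F,G$ only by $U_1,U_2$ and $E$ only by the $\sigma_i$ and $\rho_j$.

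\begin{lemma}\label{lem:proof}
For every solution $E$ there is a $\Gcal$-proof with at most $2(\sharp U_1+\sharp U_2)+p|y|+m|x|$ weak quantifier inferences. The factor $2$ can be dropped if $\Gamma$ is redundant in the first sequent of \eqref{eq:prem} and $\Delta$ in the second.
\end{lemma}

\begin{proof}
Work upwards from $S$, starting with the cut. In its left premise apply $\forall{:}$r with $\alpha$, and then $\exists{:}$r with $t_1,\ldots,t_p$. In its right premise apply, for $j=1,\ldots,m$ in turn, $\forall{:}$l with $r_j$ and $\exists{:}$l with $\beta_j$. The eigenvariable condition holds, since only $\beta_1,\ldots,\beta_{j-1}$ can be free at that point. In both branches now instantiate $F$ and $G$ with $U_1$ and $U_2$, omitting a redundant set. Up to side formulas we have reached the sequents \eqref{eq:prem}, and (F1) applies.
\end{proof}

The redundancy is a standing assumption in~\cite{LL}. We do not impose it.

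\section{Cut-Introduction}\label{sec:cutintro}

A \emph{starting set} $\Acal$ is a finite set of clauses with variables in $x,y$. Each leaf $J$ of $R$ is the disjoint union of three sets: $A(J)$, the literals containing a variable of $\alpha$; $B(J)$, those containing a variable of some $\beta_j$; and $N(J)$, the ground ones. The following is the definition of~\cite[Section~6]{LL}, with the auxiliary notion of an allowed clause unfolded in $(T_2')$.

\begin{definition}[Solution candidates]\label{def:sol}
A set $\Ccal\subseteq\Acal$ belongs to $\Sol(\Acal)$ if (a) and (b) hold for every open leaf $J$ of $R$.
\begin{itemize}
\item[(a)] For all $C_1,\ldots,C_m\in\Ccal$, one of the following holds:
\begin{itemize}
\item[$(T_1)$] $\overline L[x\backslash r_j]\in N(J)$ for some $j$ and $L\in C_j$;
\item[$(T_2)$] $\overline L\rho_j\in B(J)$ for some $j$ and $L\in C_j$;
\item[$(T_3)$] $L\rho_j=\overline Q\rho_k$ for some $j,k$, $L\in C_j$ and $Q\in C_k$.
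\end{itemize}
\item[(b)] For every choice of literals $L_{C,i}\in C$ ($C\in\Ccal$, $i\in\N_p$), one of the following holds:
\begin{itemize}
\item[$(T_1')$] $L_{C,i}[y\backslash t_i]\in N(J)$ for some $C,i$;
\item[$(T_2')$] there are $C,k$ such that $L_{C,i}\sigma_k\in A(J)$ for all $i$;
\item[$(T_3')$] $L_{C,i}\sigma_i=\overline{L_{D,k}}\sigma_k$ for some $C,D,i,k$.
\end{itemize}
\end{itemize}
\end{definition}

We write $\Sol^+(\Acal)$ for the set obtained by demanding $(T_2')$ only for $i=k$. Thus $\Sol(\Acal)\subseteq\Sol^+(\Acal)$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Acal$ be a starting set, $\Ccal\subseteq\Acal$ and $E=\DNF(\Ccal)$. Then $\Ccal\in\Sol^+(\Acal)$ iff $E$ is a solution. In this case, and in particular if $\Ccal\in\Sol(\Acal)$, the sequent $S$ has a $\Gcal$-proof with the single cut formula $\forall x\exists y.E$.
\end{theorem}

\begin{proof}
A leaf of $(E\seq\,)$ is a clause of $\Ccal$. A leaf of $(\,\seq E)$ is formed by taking the complement of one literal from each clause. By (F2), the leaves of the two sequents \eqref{eq:prem} are therefore the sets
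\begin{equation}\label{eq:leaves}
J\cup C_1\rho_1\cup\ldots\cup C_m\rho_m
\qquad\text{and}\qquad
J\cup\{\,\overline{L_{C,i}}\sigma_i\mid C\in\Ccal,\ i\in\N_p\,\},
\end{equation}
where $J$ is a leaf of $R$ and the choices are as in (a) and (b). If $J$ is closed, so are these. If $J$ is open, such a set is closed iff an added literal is complementary to another added literal or to a member of $J$.

In the first set the added literals are free of $\alpha$, so that member lies in $N(J)$ or in $B(J)$. The three possibilities are exactly $(T_3)$, $(T_1)$ and $(T_2)$; note that $L\rho_j$ and $L[x\backslash r_j]$ coincide as soon as one of them is ground. In the second set the added literals are free of the $\beta_j$, and the possibilities are likewise $(T_3')$, $(T_1')$ and $(T_2')$ for $i=k$. So $\Ccal\in\Sol^+(\Acal)$ says precisely that all leaves \eqref{eq:leaves} are closed. Now apply (F1) and Lemma~\ref{lem:proof}.
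\end{proof}

\section{$\Gcal^*$-Unifiability}\label{sec:unify}

It remains to find a starting set. The grammar $\Gcal^*$ of~\cite{LL} rewrites literals, one position at a time, by the rules
\[
\alpha\to x,\qquad t_i\to y,\qquad r_j\to x,\qquad \beta_j\to y,
\]
which for tuples are read componentwise.

\begin{definition}[$\Gcal^*$-unified literals]
A literal $L$ with variables in $x,y$ is \emph{$\Gcal^*$-unified} if, for some open leaves $J,K$ of $R$, it can be reached by rewriting both from a member of $A(J)\cup N(J)$ and from the complement of a member of $B(K)\cup N(K)$. Let $M$ be the finite set of these literals. The starting set $\Ucal$ consists of all subsets of $M$.
\end{definition}

The rules undo $\sigma_i$ and $\rho_j$. Moreover $L\sigma_i$ is free of the $\beta_k$, and $L\rho_j$ is free of $\alpha$. Hence, for open leaves $J,K$ and a literal $L$ with variables in $x,y$,
\begin{equation}\label{eq:unif}
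L\sigma_i\in J\ \text{ and }\ \overline L\rho_j\in K\quad\Longrightarrow\quad L\in M.
\end{equation}

\begin{definition}[Balanced solution]
A finite set $\Ccal$ of clauses with variables in $x,y$ is a \emph{balanced solution} if, for $E=\DNF(\Ccal)$, every leaf of the sequents \eqref{eq:prem} contains a complementary pair of which at least one member stems from $R$.
\end{definition}

\begin{lemma}\label{lem:bal}
$\Ccal$ is a balanced solution iff, for every open leaf $J$ of $R$,
\begin{itemize}
\item[\rm(i)] there are $C_J\in\Ccal$ and $i$ with $C_J\sigma_i\subseteq J$, and
\item[\rm(ii)] there is $j$ such that every $C\in\Ccal$ contains a literal $L$ with $\overline L\rho_j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Being balanced means that in each set \eqref{eq:leaves} with $J$ open, some added literal has its complement in $J$. The literals $L_{C,i}$ can be chosen to avoid this iff (i) fails. The clauses $C_1,\ldots,C_m$ can be chosen to avoid it iff (ii) fails.
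\end{proof}

\begin{theorem}\label{thm:bal}
If there is a balanced solution, then there is one contained in $\Ucal$; hence $\Sol^+(\Ucal)\neq\emptyset$ and $S$ has a $\Gcal$-proof. If no $t_i$ has a ground component, then every balanced solution contained in $\Ucal$ even belongs to $\Sol(\Ucal)$.
\end{theorem}

\begin{proof}
Let $\Ccal$ be balanced, choose the clauses $C_J$ by (i), and put
\[
\Ccal':=\{\,C_J\cap M\mid J\text{ an open leaf of }R\,\}\subseteq\Ucal .
\]
Clearly $\Ccal'$ satisfies (i). For open leaves $J,K$, condition (ii) at $K$ gives $L\in C_J$ with $\overline L\rho_j\in K$, where $j$ depends only on $K$. By the choice of $C_J$ and \eqref{eq:unif}, $L\in M$. So $\Ccal'$ satisfies (ii) as well. It is thus balanced, and Theorem~\ref{thm:main} applies.

For the last claim only (b) has to be checked. Given $J$ and a choice of literals, take $C,k$ with $C\sigma_k\subseteq J$ by (i). If some $L_{C,i}$ is ground, $(T_1')$ holds. Otherwise every $L_{C,i}\sigma_k$ contains a variable of $\alpha$, and $(T_2')$ holds.
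\end{proof}

Theorems~9 and~11 of~\cite{LL} assert $\Sol(\Ucal)\neq\emptyset$ with no condition on the $t_i$. The next example shows that in this generality $\Sol$ must be enlarged, as we have done with $\Sol^+$. The same applies to the partial completeness theorem~\cite[Theorem~7]{LL}.

\begin{example}\label{ex:ground}
Let $F=P(u)\land Q(a)$, $G=P(c)\land Q(v)$, $U_1=\{\alpha\}$, $U_2=\{\beta_1\}$, $r_1=c$, $t_1=a$ and $t_2=b$. The leaves of $R$ are
\[
\{P(\alpha),Q(a),\neg P(c)\}\quad\text{and}\quad\{P(\alpha),Q(a),\neg Q(\beta_1)\}.
\]
Here $M=\{P(x),Q(y)\}$, and $\{M\}$ is a balanced solution. By (a), a candidate can have no clause other than $M$. But (b) fails for $\emptyset$, and it fails for $\{M\}$ with $L_{M,1}=P(x)$ and $L_{M,2}=Q(y)$. So $\Sol(\Ucal)=\emptyset$.
\end{example}

\section{Proof Compression}\label{sec:compression}

We return to the sequents of Section~\ref{sec:example}.

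\subsection{Cut-Free Proofs}

\begin{theorem}\label{thm:lower}
Every cut-free proof of $S_n$ or $S_n'$ has at least $n^{n-1}$ weak quantifier inferences, and hence at least as many inferences and symbols.
\end{theorem}

\begin{proof}
For a term $s$ let $d(s)$ be the number of occurrences of the symbol $f$ in $s$, modulo $n-1$. For each of the $n^{n-1}$ maps $w\colon\mathbb Z/(n-1)\mathbb Z\to\N_n$ define a valuation $I_w$ by
\[
P(s,t)\text{ is true}\quad\text{iff}\quad t\in\{\,f_{w(d(s))}s,\ ff_{w(d(s))}s\,\}.
\]
It satisfies all instances of $F_n$ and of the first two formulas of $S_n$, and it falsifies all atoms $P(s,gt)$. By (F3), the Herbrand sequent of the proof must therefore contain a subformula $Z_n(s_1,\ldots,s_n)$ that is true under $I_w$.

This subformula determines $w$. Indeed, it has the form $\bigwedge_{k<n}P(q_k,q_{k+1})$, where $q_2,\ldots,q_n$ begin with $f$, and so
\[
q_{k+1}=ff_{w(d(q_k))}q_k\qquad(k\in\N_{n-1}).
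\]
Thus $d(q_1),\ldots,d(q_{n-1})$ run through all residues, and $w(d(q_k))$ can be read off $q_{k+1}$. Different maps $w$ hence require different instances, and each instance requires its own quantifier inference.
\end{proof}

\subsection{Proofs with a $\Pi_2$-Cut}

Following~\cite{LL}, let $\Gcal_n$ be the grammar with $p=n$, $m=n-1$ and
\begin{gather*}
t_i=f_i\alpha,\qquad r_1=c,\qquad r_j=f\beta_{j-1}\quad(2\le j\le n-1),\\
U_1=\{(\alpha,\alpha,f_i\alpha)\mid i\in\N_n\},\qquad
U_2=\{(c,\beta_1,\ldots,\beta_{n-1},c,\beta_{n-1})\}.
\end{gather*}
(We omit the unused production $\alpha\to f\beta_{n-1}$ listed there.) Every sequence $i_1,\ldots,i_{n-1}\in\N_n$ defines terms $q_1=c$, $b_j=f_{i_j}q_j$ and $q_{j+1}=fb_j$. The language consists of the resulting tuples $(q_j,q_j,b_j)$, $j<n$, and $(c,b_1,\ldots,b_{n-1},c,b_{n-1})$. If all the corresponding instances of $F_n$ are true, we can choose $i_1,i_2,\ldots$ successively so that every $P(q_j,q_{j+1})$ is true, and then the corresponding instance of $G_n$ is true. So the language gives a Herbrand sequent of $S_n'$, and $\Gcal_n$ is an admissible input of the method.

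\begin{theorem}\label{thm:upper}
For $S_n'$ and $\Gcal_n$, the only element of $\Sol(\Ucal)$ is $\{\{P(x,fy)\}\}$. It yields a proof with one cut on $\forall x\exists y.P(x,fy)$ that has $4n+3$ weak quantifier inferences, $O(n)$ inferences and $O(n^3)$ symbols.
\end{theorem}

\begin{proof}
Put $E=P(x,fy)$ and $W=P(c,g\beta_{n-1})$. Then $R$ is
\[
\Bigl\{\Bigl(\bigvee_kP(\alpha,f_k\alpha)\Bigr)\land\bigl(P(\alpha,f_i\alpha)\to E\sigma_i\bigr)\Bigr\}_{i\in\N_n}
\ \seq\ \Bigl(\bigwedge_jE\rho_j\land\neg W\Bigr)\lor W .
\]
It is falsified by making the atoms on the left true and those on the right false. Every open leaf contains some $E\sigma_i$ and some $\neg E\rho_j$. So $\{\{E\}\}$ is balanced by Lemma~\ref{lem:bal}, $E\in M$ by \eqref{eq:unif}, and $\{\{E\}\}\in\Sol(\Ucal)$ by Theorem~\ref{thm:bal}.

No atom of $R$ is ground. Once the eigenvariables are rewritten away, an atom from the left has first argument $x$ and second argument $y$, $f_ix$, $fy$ or $ff_ix$. An atom from the right has second argument $x$, $fy$ or $gy$. Since the $E\sigma_i$ occur only positively in leaves, $M=\{E\}$. The other subsets of $\Ucal$ are thus equivalent to truth constants, and are not solutions because $R$ is not a tautology.

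The sequent $\Gamma\seq E\sigma_1,\ldots,E\sigma_n$ is proved by unpacking the conjunctions, splitting one copy of the disjunction, and using the $i$-th implication in the $i$-th branch. The sequent $E\rho_1,\ldots,E\rho_{n-1}\seq\Delta$ is proved by decomposing $\Delta$. Both take $O(n)$ inferences. The construction of Lemma~\ref{lem:proof} adds the cut, $n$ eigenvariable inferences and $(n+2)+(n+2)+n+(n-1)=4n+3$ weak quantifier inferences. Each sequent has $O(n)$ formulas of $O(n)$ symbols.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:lower} is sharp up to a constant factor. Let $e=1+n+\ldots+n^{n-2}$. Counting initial segments, the language of $\Gcal_n$ gives a cut-free proof of $S_n'$ with
\[
(n+2)e+(1+ne+2n^{n-1})\le 8n^{n-1}
\]
quantifier inferences, and the same terms give a proof of $S_n$ with no more. So the bound $n^n$ stated in~\cite[Section~9.1]{LL} fails for large $n$; the set $\mathbf A_n'$ used there is defined with $n-1$ levels but counted with $n$. The compression result is unaffected: the sequents $S_{n+1}'$ need more than $n^n$ inferences without cut and $O(n)$ with the cut found by the method.
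\end{remark}

\section{Conclusion}

The correctness of $\Pi_2$-cut-introduction and its completeness for balanced solutions both follow from the description \eqref{eq:leaves} of the leaves. A clause set is a solution when these leaves are closed. It is balanced when they can be closed against the reduced representation, and then the $\Gcal^*$-unified literals suffice. The exponential compression follows from a count of models. Our arguments do not address the question, raised in~\cite{LL}, whether solvability is decidable when no starting set is given and solutions need not be balanced.

\end{document}
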